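\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\pa}{\partial}\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

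\begin{document}

\title[Higher Poisson structures of Drinfeld--Sokolov hierarchies]
{Geometric form of the higher Poisson structures of generalized
Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Frenkel expressed the Poisson bracket of the modified KdV
hierarchy through the left and right vector fields on a loop group. We prove
such a formula for the generalized Drinfeld--Sokolov hierarchy of any graded
semisimple element, and for every Poisson structure of its Magri family. This
identifies the compatible brackets of Enriquez and Frenkel with the higher
Adler--Gelfand--Dickey structures. We compute the nonlocal terms of the higher
structures, and show that these structures are weakly nonlocal if and only if
the semisimple element is regular.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld and Sokolov \cite{DS} used dressing transformations to attach
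hierarchies of KdV and modified KdV type to every affine Lie algebra $\g$. By
the work of Feigin and Frenkel \cite{FF} and of Enriquez and Frenkel
\cite{EF1}, the dressing operator identifies the local fields of the modified
hierarchy with the functions on a homogeneous space $N_+/A_+$. The derivative
$\pa$ becomes the right action of the principal element of degree $-1$.

In \cite{EF}, Enriquez and Frenkel added nonlocal fields to this algebra and
obtained a nonlocal vertex Poisson algebra (VPA) structure on
$\CC[B_-\times N_+]$. Their main result, \cite[Thm.~3.1]{EF}, writes it in terms
of the left and right actions of $\g$. It concerns one Poisson structure of one
hierarchy for each $\g$. They asked for an analogue for other hierarchies, such
as the nonlinear Schr\"odinger (NLS) hierarchy. They also wrote down an infinite
family of similar brackets, and left open its relation to the higher
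Adler--Gelfand--Dickey (AGD) structures of \cite{EOR,AvM}.

The principal element can be replaced by other graded semisimple elements $p$.
The resulting hierarchies and their first two Poisson structures were
constructed in \cite{GHM,BGHM,DSKV1}. Ben-Zvi and Frenkel \cite{BF} described
the phase spaces as double quotients of loop groups for strongly regular $p$,
and listed the interpretation of the Hamiltonian structure among the remaining
problems. Nakatsuka \cite{Na} realized a class of classical $W$-algebras, with
their Hamiltonian flows, on such quotients; there $p$ is regular of degree $-1$.
De Sole and Kac \cite{DSK} developed the general theory of nonlocal VPA's, and
proved that the Magri recursion yields compatible structures.

The goal of this work is to give the geometric formula for all these
hierarchies and all their higher structures. We allow any affine algebra, any
grading, and any semisimple $p$ of negative degree, regular or not. Let $z$ be
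the loop parameter, and let $dF$, $d^\ell F$ be the right and left gradients of
a function on $B_-\times N_+$. For $f\in\CC[z,z^{-1}]$ we consider
\begin{equation}\label{intro}
\{F_\la H\}_f=\langle dH,\,f(\la+\pa+\ad p)^{-1}dF\rangle
-\langle d^\ell H,\,f(\la+\pa)^{-1}d^\ell F\rangle .
\end{equation}
We prove (Thm.~\ref{main}) that the Drinfeld--Sokolov brackets, and all the
brackets obtained from them by positive or negative powers of the recursion
operator, extend uniquely to $B_-\times N_+$. The extensions are given by
(\ref{intro}) with $f=z^{-m}$, $m\in\ZZ$. The theorem of \cite{EF} is the case
of the principal element and $f=1$, and both questions above are answered.

Formula (\ref{intro}) determines the nonlocal terms of the higher structures.
Maltsev and Novikov \cite{MN} observed, using \cite{EOR}, that for KdV each
such term contains a single $\pa^{-1}$ between local fields, and they proved the
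same for NLS. They called such structures weakly nonlocal, and expected the
property to be general. Sergyeyev \cite[Thm.~2]{Se} proved their conjecture
under hypotheses on the recursion operator, which has to be weakly nonlocal,
hereditary and normal. We decide the question for all the hierarchies above
(Thm.~\ref{tail}): for each $m\ge1$, the structure with $f=z^{-m}$ is weakly
nonlocal if and only if $p$ is regular. In particular, the conjecture is false
without additional hypotheses.

The method differs from that of \cite{EF}. In Section 1 we construct a nonlocal
VPA from any action of a graded quadratic Lie algebra with coisotropic
stabilizers. This condition on an action comes from the work of Li-Bland and
Meinrenken on Courant algebroids \cite{LM}, and the resolvent of $\ad p$ is
analogous to the rational dynamical $r$-matrices of \cite{EV}. In Section 2 we
apply the construction to $B_-\times N_+$ and describe the local fields. In
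Section 3 we show that their gradients form a basis of a free module over
pseudodifferential operators, in which multiplication by $z^{-1}$ has the
recursion operator as its matrix. This is an algebraic form of the classical
principle that the recursion operator acts on squared eigenfunctions by the
spectral parameter \cite{AKNS}. The use of multiplication by $z$ to produce
compatible brackets goes back to Reyman and Semenov-Tian-Shansky \cite{RS}.
Section 4 contains the proofs of two lemmas.

\section{Nonlocal vertex Poisson algebras.}

\subsection{Definitions.}
We use the formalism of \cite{DSK}. Let $(R,\pa)$ be a commutative differential
algebra over $\CC$. Let $R((\pa^{-1}))$ be its ring of pseudodifferential
operators, with adjunction $S\mapsto S^*$. Negative powers of $\la+\pa$ are
expanded in nonnegative powers of $\pa$.

A \emph{nonlocal bracket} on $R$ is a bilinear map
$\{\cdot\,{}_\la\,\cdot\}:R\times R\to R((\la^{-1}))$ such that
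$\{F_\la\,\cdot\}$ is a derivation and
\begin{equation}\label{axioms}
\{F_\la\,\pa H\}=(\la+\pa)\{F_\la H\},\qquad \{H_\pa F\}=-\{F_\pa H\}^*.
\end{equation}
Here $\{F_\pa H\}$ is the operator with symbol $\{F_\la H\}$. Given the second
identity, the first is equivalent to $\{\pa F_\la H\}=-\la\{F_\la H\}$, and the
Leibniz rule is equivalent to
$\{FG_\pa H\}=\{F_\pa H\}\circ G+\{G_\pa H\}\circ F$.

The bracket is a \emph{nonlocal VPA structure} if the three terms of
\begin{equation}\label{jacobi}
\{F_\la\{G_\mu H\}\}-\{G_\mu\{F_\la H\}\}-\{\{F_\la G\}_{\la+\mu}H\}
\end{equation}
are expansions of elements of
$R_{\la,\mu}=R[[\la^{-1},\mu^{-1},(\la+\mu)^{-1}]][\la,\mu]$, and
(\ref{jacobi}) vanishes in $R_{\la,\mu}$. A differential subalgebra which is
closed under the bracket is again a nonlocal VPA, since the expansion maps are
injective and act coefficientwise.

\subsection{Construction from a quadratic Lie algebra.}\label{quad}
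Let $\fd=\bigoplus_{j\in\ZZ}\fd_j$ be a graded Lie algebra with
$\dim\fd_j<\infty$. Let $\langle\,,\rangle$ be a nondegenerate invariant
symmetric form on $\fd$ which pairs $\fd_j$ with $\fd_{-j}$. For a vector space
$V$, we denote by $\fd\hot V$ the space of series $\sum_{j\ge j_0}v_j$ with
$v_j\in\fd_j\otimes V$.

Let $p\in\fd_{-k}$, $k\ge1$, be such that $\fd=\fa\oplus\fm$, where
$\fa=\ker\ad p$ and $\fm=\operatorname{Im}\ad p$. This sum is orthogonal, and
$\ad p$ is bijective on $\fm$. Let $\pi_\fa,\pi_\fm$ be the projections, and set
\begin{equation}\label{rho}
\rho(x)=x^{-1}\pi_\fa+\sum_{i\ge0}(-x)^i(\ad p)^{-i-1}\pi_\fm .
\end{equation}
The operator $(\ad p)^{-1}$ raises the degree by $k$. So for any invertible
endomorphism $x$ of $V$, $\rho(x)$ is a two-sided inverse of $x+\ad p$ on
$\fd\hot V$.

Suppose that $\fd$ acts on a commutative algebra $R$ by derivations
$\tau(\xi)$, and that each element of $R$ is killed by $\fd_j$ for $j\gg0$. Set
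$\pa=\tau(p)$. Define the gradient $dF\in\fd\hot R$ by
$\langle dF,\xi\rangle=\tau(\xi)F$. Since $\tau$ is a homomorphism,
\begin{equation}\label{dtau}
d(\tau(\xi)F)=(\tau(\xi)+\ad\xi)\,dF .
\end{equation}
In particular $d(\pa F)=\nabla dF$, where $\nabla=\pa+\ad p$.

Finally, let $f$ be a self-adjoint operator on $\fd$, which is a finite sum of
homogeneous operators and satisfies $f[\xi,\eta]=[f\xi,\eta]$.

\begin{proposition}\label{general}
The formula $\{F_\la H\}=\langle dH,\,f\rho(\la+\pa)\,dF\rangle$ defines a
nonlocal VPA structure on $R$ if and only if
\begin{equation}\label{coiso}
\langle dH,f\,dF\rangle=0\quad\text{for all }F,H\in R.
\end{equation}
\end{proposition}

\begin{proof}
Let $(e^\alpha)$, $(e_\alpha)$ be homogeneous dual bases of $\fd$, and let
$c(x)=\sum_\alpha e^\alpha\otimes f\rho(x)e_\alpha$. The total degrees of the
terms of $c(x)$ are bounded below. So only finitely many of them act
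nontrivially on a given $F\otimes H$. If
$c(x)(F\otimes H)=\sum F'\otimes H'\,\varphi(x)$, then
$\{F_\la H\}=\sum H'\,\varphi(\la+\pa)F'$.

The adjoint of $\rho(x)$ is $-\rho(-x)$, so $c_{21}(x)=-c_{12}(-x)$. This gives
the second identity in (\ref{axioms}). The Leibniz rule holds because $d$ is a
derivation. By (\ref{dtau}),
\[
\{\pa F_\la H\}+\la\{F_\la H\}
=\langle dH,f\rho(\la+\pa)(\la+\nabla)dF\rangle=\langle dH,f\,dF\rangle .
\]
So we have a nonlocal bracket if and only if (\ref{coiso}) holds.

Assume (\ref{coiso}), and let $\mathcal S=\CC[x^{\pm1},y^{\pm1},(x+y)^{-1}]$.
Define a map $\mathrm{ev}:R^{\otimes3}\otimes\mathcal S\to R_{\la,\mu}$ by
\[
F_1\otimes F_2\otimes F_3\,\varphi(x,y)\mapsto
F_3\,\varphi(\la+\pa_1,\mu+\pa_2)F_1F_2,
\]
where $\pa_i$ differentiates $F_i$ only. The rules of Sect.~1.1 give
\[
\{F_\la\,H'\varphi(\mu+\pa)G'\}=\{F_\la H'\}\,\varphi(\mu+\pa)G'
+H'\varphi(\la+\mu+\pa)\{F_\la G'\},
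\]
and show that $\{G'\varphi(\la+\pa)F'{}_{\la+\mu}H\}$ is equal to
\[
\{G'{}_{\la+\mu+\pa}H\}_\to\,\varphi(\la+\pa)F'
+\{F'{}_{\la+\mu+\pa}H\}_\to\,\varphi(-\mu-\pa)G',
\]
where the arrow means that $\pa$ acts to the right. So the three terms of
(\ref{jacobi}) are obtained by applying to $F\otimes G\otimes H$ the operators
\begin{gather*}
c_{13}(x)c_{23}(y)+c_{12}(x)c_{23}(x+y),\qquad
c_{23}(y)c_{13}(x)+c_{21}(y)c_{13}(x+y),\\
c_{23}(x+y)c_{12}(x)-c_{13}(x+y)c_{21}(y),
\end{gather*}
and then $\mathrm{ev}$. All the sums involved are finite, so the three terms
lie in $R_{\la,\mu}$. It remains to show that
\[
[c_{13}(x),c_{23}(y)]+[c_{12}(x),c_{23}(x+y)]-[c_{21}(y),c_{13}(x+y)]=0 .
\]
Pair the first two factors of this tensor with $\xi\otimes\eta$. Writing
$\xi'=\rho(x)\xi$ and $\eta'=\rho(y)\eta$, we obtain
\[
f^2\Big([\xi',\eta']-\rho(x+y)\big([\xi',\eta]+[\xi,\eta']\big)\Big)
\in\fd\hot\mathcal S .
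\]
This is zero, because $(x+y+\ad p)[\xi',\eta']=[\xi,\eta']+[\xi',\eta]$.
\end{proof}

\begin{remark}
In \cite[Prop.~1.1 and Lemma~2.3]{EF}, the Jacobi identity is deduced from the
shape of the bracket alone. We do not use these statements, because a condition
of Yang--Baxter type is needed. For instance,
$\{u_\la u\}=\la^{-1}+u(\la+\pa)^{-1}u$ has the shape of that lemma, but the
coefficient of $\pa u$ in (\ref{jacobi}) is
$(\mu-\la)(2\la+\mu)(\la+2\mu)/\big(\la\mu(\la+\mu)\big)^2$.
\end{remark}

\section{Local fields and their nonlocal extension.}

\subsection{Notation.}\label{data}
Let $\bar\g=\bigoplus_{j\in\ZZ/h}\bar\g_j$ be a simple Lie algebra with a
$\ZZ/h$-grading and a nonzero invariant form $(\,,)$. Set
\[
\g=\bigoplus_{j\in\ZZ}\g_j,\qquad \g_j=\bar\g_{j\bmod h}\,\zeta^j,\qquad
z=\zeta^h,\qquad
\langle\xi\zeta^i,\eta\zeta^j\rangle=\delta_{i+j,0}(\xi,\eta).
\]
We write $\g_{<j}$, $\g_{[i,j]}$, etc.\ for sums of graded components. We set
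$\fn=\g_{>0}$ and $\fb=\g_{\le0}$, and denote by $X_+$, $X_-$ the corresponding
parts of $X$.

Fix $k\ge1$ and $p=\bar p\,\zeta^{-k}\in\g_{-k}$, with $\bar p\neq0$
semisimple. Then $\g=\fa\oplus\fm$ as in Sect.~\ref{quad}. We set
$\fa_+=\fa\cap\fn$. We call $p$ \emph{regular} if $\bar p$ is regular, that is,
if $\fa$ is abelian.

The gauge group is specified by a second Lie algebra grading
$\g=\bigoplus\g^j$. We assume that each $\g^j$ is graded for the first grading,
that the form pairs $\g^j$ with $\g^{-j}$, and that $\fq=\g^{\le0}$ satisfies
\[
\fb\subset\fq\subset\g_{<h},\qquad \fu\cap\fa=0,\quad\text{where }
\fu=\fq\cap\fn .
\]
Note that $\fq^\perp=\g^{<0}\subset\g_{<0}$ is stable under $\ad\fb$. The
two main cases are the following.

(a) The two gradings coincide, so that $\fu=0$. This choice is always possible,
and gives the modified hierarchies.

(b) $\g=\bar\g[z^{\pm1}]$ and $\fq=\bar\g[z^{-1}]$, so that $z\fq^\perp=\fq$.
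This gives the hierarchies of KdV type. For example, let $e$ be a nilpotent
element of degree $-2$ for its Dynkin grading. Let $s$ be an element of the top
degree $h-2$ such that $e+s$ is semisimple. Then $p=e+z^{-1}s$ gives the
hierarchy on the classical $W$-algebra of $e$. The NLS hierarchies belong to
both (a) and (b), with $h=k=1$.

Let $N_+$, $A_+$, $U$ be the prounipotent groups of the completions of $\fn$,
$\fa_+$, $\fu$. Let $B_-=G_0\ltimes\exp\prod_{j<0}\g_j$, where $G_0$ is a
connected group integrating the action of $\g_0$. We set
\[
\bar\pi=\CC[B_-\times N_+],\qquad R=\CC[N_+]\subset\bar\pi,
\]
and denote by $(b,n)$ the generic point of $B_-\times N_+$.

\subsection{The brackets on $B_-\times N_+$.}
Let $X=\sum_{j\in\ZZ}X_j$ be a two-sided series with
$X_j\in\g_j\otimes\bar\pi$. Define a derivation $v(X)$ of $\bar\pi$ by
$v(X)b=bX_-$ and $v(X)n=X_+n$. Then $v(X)F=\langle DF,X\rangle$ for a unique
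finite sum $DF\in\g\otimes\bar\pi$. For $\xi\in\g$, set
\[
r(\xi)=v(\Ad(n)\xi),\qquad \ell(\xi)=v(\Ad(b^{-1})\xi).
\]
As in \cite{EF}, these are the right and left translations of the formal
product $bn$. The corresponding gradients are
\[
dF=\Ad(n^{-1})DF,\qquad d^\ell F=\Ad(b)DF .
\]
The degrees of $dF$ are bounded below, and those of $d^\ell F$ are bounded
above.

\begin{lemma}\label{actions}
The maps $r$ and $-\ell$ are commuting actions of $\g$.
\end{lemma}

\begin{proof}
We have $[v(X),v(Y)]=v(W)$, with
\[
W=[X_-,Y_-]-[X_+,Y_+]+v(X)Y-v(Y)X .
\]
If $Y=\Ad(n)\eta$, then $v(X)Y=[X_+,Y]$. If $Y=\Ad(b^{-1})\eta$, then
$v(X)Y=-[X_-,Y]$. Substituting, we find $W=[X,Y]$ if $X$ and $Y$ are both of the
first kind, $W=-[X,Y]$ if both are of the second kind, and $W=0$ otherwise.
\end{proof}

We set $\pa=r(p)$, $K=\Ad(n)p$ and $K_-=p+q$, so that
$q\in\g_{(-k,0]}\otimes R$. Then $\pa b=b(p+q)$ and
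\begin{equation}\label{dressing}
\pa+p+q=n(\pa+p)n^{-1}.
\end{equation}
So $L=\pa+\ad(p+q)$ is equal to $\Ad(n)\nabla\Ad(n)^{-1}$, and (\ref{dtau})
gives
\begin{equation}\label{DL}
D(\pa F)=L\,DF .
\end{equation}
The operator $\nabla$ is invertible on $\fm\hot\bar\pi$, and its inverse raises
degrees by at least $k$.

\begin{proposition}\label{brackets}
For each $f\in\CC[z,z^{-1}]$, the formula
\begin{equation}\label{Pf}
\{F_\la H\}_f=\langle dH,f\rho(\la+\pa)dF\rangle
-\langle d^\ell H,f(\la+\pa)^{-1}d^\ell F\rangle
\end{equation}
defines a nonlocal VPA structure on $\bar\pi$. These structures are compatible.
We have
\begin{equation}\label{delta}
\{F_\la H\}_f=\sum_{i\in\ZZ}(-\la)^i\,
\langle dH,\,f\,\nabla^{-i-1}\pi_\fm dF\rangle ,
\end{equation}
and $\ell(\g)$ and $r(\fa)$ act by derivations of these brackets.
\end{proposition}

\begin{proof}
Let $\fd=\g\oplus\g$, with the opposite grading and the opposite form on the
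second summand. Let $(\xi,\eta)$ act by $r(\xi)-\ell(\eta)$, and take the
element $(p,0)$. The gradient of $F$ is $(dF,d^\ell F)$. Condition
(\ref{coiso}) holds because
\begin{equation}\label{lr}
\langle dH,f\,dF\rangle=\langle DH,f\,DF\rangle
=\langle d^\ell H,f\,d^\ell F\rangle .
\end{equation}
So Prop.~\ref{general} applies, and gives (\ref{Pf}). The structures are
compatible because (\ref{Pf}) is linear in $f$.

Since $\ell$ commutes with $\pa$, (\ref{lr}) applied to $\pa^jF$ gives
$\langle d^\ell H,f\pa^jd^\ell F\rangle=\langle dH,f\nabla^jdF\rangle$. The
second term of (\ref{Pf}), with its sign, is therefore
$\sum_{i<0}(-\la)^i\langle dH,f\nabla^{-i-1}dF\rangle$. On the other hand,
$\rho(\la+\pa)$ is $\sum_{i\ge0}(-\la)^i\nabla^{-i-1}$ on $\fm$, and
$-\sum_{i<0}(-\la)^i\nabla^{-i-1}$ on $\fa$. This proves (\ref{delta}).

The operators $\ell(\eta)$, and $r(a)+\ad a$ for $a\in\fa$, commute with
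$\nabla$, $\pi_\fm$ and $f$, and respect the pairing. Moreover $\ell(\eta)$
commutes with $d$. The last statement thus follows from (\ref{delta}) and
(\ref{dtau}).
\end{proof}

\subsection{Local fields.}
Let $\cW\subset\bar\pi$ be the differential subalgebra of the elements killed by
$\ell(\fq)$ and $r(\fa_+)$. By Prop.~\ref{brackets}, it is closed under all the
brackets (\ref{Pf}). The condition $\ell(\fq)F=0$ says that $d^\ell F$, or
equivalently $DF$, takes values in $\fq^\perp$. So
\[
\cW=\CC[U\backslash N_+/A_+]\subset R .
\]
If $F,H\in\cW$ and $f\fq^\perp\subset\fq$, then the second term of (\ref{Pf})
vanishes. This is the case for all $f\in\CC[z^{-1}]$.

The grading of $\g$ induces a grading of $R$ by nonnegative weights, with only
the constants in weight $0$. For $\xi\in\g_j$, $r(\xi)$ lowers the weight by
$j$. Set $\nu=\dim\fm_{[-k,0)}=\dim\fm_{(-k,0]}$. In the settings of
\cite{FF,BF,Na}, the first assertion of the next lemma is known.

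\begin{lemma}\label{free}
$\cW$ is the algebra of differential polynomials in $\nu$ homogeneous elements
$w_1,\dots,w_\nu$. The values $\mathsf m_i$ of the $dw_i$ at $n=1$ are
homogeneous, and the $(\ad p)^j\mathsf m_i$, $j\in\ZZ$, form a basis of $\fm$.
All the terms of $dw_i-\mathsf m_i$ have higher degree than $\mathsf m_i$.
\end{lemma}

\begin{proof}
Let $\mathfrak c$ be a graded complement of $\fu\oplus\fa_+$ in $\fn$, and let
$C$ be the exponential of its completion. The product map
\begin{equation}\label{product}
U\times C\times A_+\to N_+
\end{equation}
is triangular in exponential coordinates, hence an isomorphism. So
$\cW\simeq\CC[C]$ is a graded polynomial algebra. Let $I$ be its ideal of
elements of positive weight. The map $F\mapsto dF(1)$ identifies $I/I^2$ with
$(\fq+\fa)^\perp=\fq^\perp\cap\fm$. The vector field $\pa$ on $N_+$ vanishes at
$1$, so by (\ref{dtau}) it acts on this space as $\ad p$.

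Now $\fm_{<0}$ is a free $\CC[\ad p]$-module of rank $\nu$, and
$\fq^\perp\cap\fm$ is a graded submodule of finite codimension. So it has a
homogeneous basis $\mathsf m_1,\dots,\mathsf m_\nu$, which is also a basis of
$\fm$ over $\CC[(\ad p)^{\pm1}]$. Lift the $\mathsf m_i$ to homogeneous elements
$w_i$. The $\pa^jw_i$ lift a basis of $I/I^2$, so they generate $\cW$ freely.

If $w_i$ has weight $s$, the component of $dw_i$ in $\g_j$ has coefficients of
weight $s+j$. It is therefore zero for $j<-s$ and constant for $j=-s$, and it
vanishes at $1$ for $j>-s$.
\end{proof}

\begin{lemma}\label{unique}
Two nonlocal brackets on $\bar\pi$ which agree on $\cW$ are equal.
\end{lemma}

\begin{proof}
Let $\delta:\bar\pi\to\bar\pi((\la^{-1}))$ be a derivation such that
$\delta\pa=(\la+\pa)\delta$ and $\delta\cW=0$. We claim that $\delta=0$.

Write $\delta=v(X)$, where $X$ is a two-sided series with coefficients in
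$\bar\pi((\la^{-1}))$. By (\ref{DL}), $(\la+L)X=0$. By (\ref{product}),
$X=X'+\Ad(n)a$, where $X'$ has its terms in $\fq$ and $a$ has its terms in
$\fa_+$. Such a decomposition is unique because $\fu\cap\fa=0$. Hence
$(\la+L)X'=0$ and $(\la+\pa)a=0$. The component of $X'$ of highest degree is
then killed by $\la+\pa+\ad q_0$. Looking at the highest power of $\la$, we get
$X'=0$ and $a=0$.

Apply the claim to the difference of the two maps $\{F_\la\,\cdot\}$, first for
$F\in\cW$. By skew-symmetry, it then applies for every $F\in\bar\pi$.
\end{proof}

\subsection{The Drinfeld--Sokolov brackets.}\label{DSsec}
Let $\cV$ be the algebra of differential polynomials in the components of
$Q\in\fq_{>-k}$. Choose a basis $(\xi_\alpha)$ of the dual space
$\g^{\ge0}\cap\g_{<k}$, homogeneous for both gradings, and set
$Q_\alpha=\langle Q,\xi_\alpha\rangle$. For $F\in\cV$, set
\[
X_F=\sum_{\alpha,i}\xi_\alpha\otimes(-\pa)^i\circ
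\frac{\pa F}{\pa Q_\alpha^{(i)}}\in\g\otimes\cV[\pa].
\]
Let $\cL=\pa+\ad(p+Q)$ act on $\g$-valued operators by left composition. Define
a pairing by $(\xi\otimes S\,|\,\eta\otimes T)=\langle\xi,\eta\rangle S^*T$.
Then $(\cL X|Y)=-(X|\cL Y)$.

The group $U$ acts on the operators $\pa+p+Q$ by gauge transformations. The
algebra $\cV^U$ of invariants consists of the $F$ such that
$\langle\cL X_F,\fu\rangle=0$. On it, the brackets of
\cite[(3.6), (3.11) and Prop.~3.2]{BGHM}, which generalize those of \cite{DS},
are
\begin{align*}
\{F_\pa H\}^{\rm I}&=(\cL X_H\,|\,zX_F),\\
\{F_\pa H\}^{\rm II}&=(X_H^0\,|\,\cL X_F^0)-(X_H^{>0}\,|\,\cL X_F^{>0}).
\end{align*}
Upper indices refer to the second grading, and our $z$ is inverse to that of
\cite{BGHM}. The first bracket is only considered when $z\fq^\perp\subset\fq$.

We use two standard facts \cite{DS,GHM,DSKV1}. Both are obtained by induction on
the degree, from $\fu\cap\fa=0$ and from $\g=\fa\oplus\fm$ respectively.

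(G) Let $\mathfrak v$ be a graded complement of $[p,\fu]$ in $\fq_{>-k}$. A
unique element of $U(\cV)$ conjugates $\pa+p+Q$ to an operator
$\pa+p+Q^{\rm can}$ with $Q^{\rm can}\in\mathfrak v\otimes\cV$. The components
of $Q^{\rm can}$ generate $\cV^U$ freely as a differential algebra.

(D) Over any differential algebra, if $Q$ has degrees $>-k$, there is
$n_Q\in N_+$ such that $n_Q^{-1}(\pa+p+Q)n_Q=\pa+p+\chi$, with $\chi$ in the
completion of $\fa_{>-k}$. It is unique up to right multiplication by $A_+$.

We choose $n_Q$ by applying (G), and then (D) over $\cV^U$ with a dressing
operator in $\exp(\fm_{>0}\hot\cV^U)$. Then the elements
$\chi_a=\langle\chi,a\rangle$, $a\in\fa_{[0,k)}$, belong to $\cV^U$. For regular
$p$, they are the non-dynamical fields of \cite[\S3.6]{BGHM}. We impose the
constraints $\chi_a=0$; in the principal case there are none.

Let $\kappa:\cV\to R$ be the differential homomorphism defined by $\kappa Q=q$.
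It is the Miura map followed by the dressing (\ref{dressing}).

\begin{lemma}\label{constraints}
The map $\kappa$ sends $\cV^U$ onto $\cW$. Its kernel in $\cV^U$ is the
differential ideal generated by the $\chi_a$. Modulo this ideal, the $\chi_a$
with $a\in\fa_{(0,k)}$ are central for the second bracket, and
$\{\chi_a{}_{\,\pa}\,\chi_{a'}\}^{\rm II}=\langle a,a'\rangle\pa$ for
$a,a'\in\fa_0$.
\end{lemma}

The Dirac reduction \cite{DSKV2} of the second bracket is therefore
\[
\{F_\pa H\}^{\rm D}=\{F_\pa H\}^{\rm II}
-\sum_a\{\chi_a{}_{\,\pa}H\}^{\rm II}\circ\pa^{-1}\circ
\{F_\pa\,\chi_a\}^{\rm II},
\]
where $a$ runs over an orthonormal basis of $\fa_0$.

\begin{lemma}\label{DSbr}
For $F,H\in\cV^U$, we have
$\kappa\{F_\pa H\}^{\rm D}=\{\kappa F_\pa\,\kappa H\}_1$. If
$z\fq^\perp\subset\fq$, we also have
$\kappa\{F_\pa H\}^{\rm I}=\{\kappa F_\pa\,\kappa H\}_z$.
\end{lemma}

These two lemmas are proved in Sect.~4. They show that both brackets descend to
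$\cW$. We call the results the first and second Drinfeld--Sokolov structures of
$\cW$.

\section{Geometric form of the Poisson structures.}

\subsection{The recursion operator.}
Let $\cE=R((\pa^{-1}))$. For $f\in\CC[z,z^{-1}]$, let $J_f$ be the
$\nu\times\nu$ matrix with entries $(J_f)_{ij}=\{w_j{}_{\,\pa}\,w_i\}_f$. It
determines the bracket $\{\,,\}_f$ on $\cW$.

\begin{proposition}\label{recursion}
The matrix $J_1$ is invertible over $\cE$, and $f\mapsto J_fJ_1^{-1}$ is an
algebra homomorphism.
\end{proposition}

\begin{proof}
Let $M=\fm\hot R$. Recall that $\nabla^{-1}$ raises degrees in $M$. For
$\Phi\in R$ we have $[\nabla,\Phi]=\pa\Phi$, and hence
$\nabla^{-1}\Phi=\sum_{j\ge0}(-1)^j(\pa^j\Phi)\nabla^{-j-1}$. So $M$ is a left
$\cE$-module, in which $\pa$ acts as $\nabla$.

Set $\theta_i=\pi_\fm dw_i$. By Lemma~\ref{free}, for each $j\in\ZZ$ the element
$\nabla^j\theta_i$ is $(\ad p)^j\mathsf m_i$ plus terms of higher degree. Every
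element of $M$ is thus uniquely a sum $\sum\Phi_{ij}\nabla^j\theta_i$, with
$\Phi_{ij}\in R$ and $j$ bounded above. In other words, $M$ is a free
$\cE$-module with basis $\theta_1,\dots,\theta_\nu$.

Multiplication by $f$ is $\cE$-linear. Write
$f\theta_i=\sum_j(\cR_f)_{ij}\theta_j$. Then $f\mapsto\cR_f$ is an algebra
homomorphism. For $\theta,\eta\in M$, set
\[
\beta(\theta,\eta)=\sum_{i\in\ZZ}\langle\eta,\nabla^{-i-1}\theta\rangle
(-\pa)^i\in\cE .
\]
This is $R$-linear in $\eta$, and its order tends to $-\infty$ when the lowest
degree of $\eta$ tends to $+\infty$. The identity
$\langle\nabla\eta,\theta\rangle=\pa\langle\eta,\theta\rangle
-\langle\eta,\nabla\theta\rangle$ gives
$\beta(\theta,\nabla\eta)=\pa\circ\beta(\theta,\eta)$. So $\beta$ is
$\cE$-linear in $\eta$. By (\ref{delta}),
$(J_f)_{ij}=\beta(\theta_j,f\theta_i)$. Therefore $J_f=\cR_fJ_1$.

It remains to invert $J_1$. The pairing identifies $M$ with the space of
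$R$-linear forms on $M$ which vanish on $\fm_{\ge s}\hot R$ for some $s$. Such a
form is determined by its values on the $\nabla^j\theta_i$. These values are
arbitrary, provided that they vanish for $j\ll0$. So the map $M\to\cE^\nu$,
$\eta\mapsto(\beta(\theta_j,\eta))_j$, is bijective. Its matrix in the basis
$(\theta_i)$ is $J_1$.
\end{proof}

\subsection{Determination of the VPA structures.}

\begin{theorem}\label{main}
Let $\g$, $p$ and $\fq$ be as in Sect.~\ref{data}.

{\rm(i)} The second Drinfeld--Sokolov structure of $\cW$ has a unique extension
to a nonlocal bracket on $\CC[B_-\times N_+]$. It is given by (\ref{Pf}) with
$f=1$.

{\rm(ii)} Assume that $z\fq^\perp\subset\fq$, and let $J^{\rm I}$, $J^{\rm II}$
be the matrices of the two Drinfeld--Sokolov structures of $\cW$. They are
invertible. For every $m\in\ZZ$, the Magri operator
\[
\big(J^{\rm II}(J^{\rm I})^{-1}\big)^mJ^{\rm II}
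\]
has its coefficients in $\cW$. The corresponding bracket has a unique extension
to a nonlocal bracket on $\CC[B_-\times N_+]$. It is given by (\ref{Pf}) with
$f=z^{-m}$.

{\rm(iii)} For arbitrary $\fq$, the conclusions of {\rm(ii)} hold with $J_z$ in
place of $J^{\rm I}$.

All these extensions are compatible nonlocal VPA structures.
\end{theorem}

\begin{proof}
By Lemmas~\ref{constraints} and \ref{DSbr}, $J^{\rm II}=J_1$, and
$J^{\rm I}=J_z$ when $z\fq^\perp\subset\fq$. By Prop.~\ref{recursion}, $J_z$ is
invertible and $J_{z^{-m}}=(J_1J_z^{-1})^mJ_1$. So the bracket $\{\,,\}_{z^{-m}}$,
which preserves $\cW$, extends the $m$-th Magri structure. The extension is
unique by Lemma~\ref{unique}. The last assertion is Prop.~\ref{brackets}.
\end{proof}

\begin{remark}
Take the principal grading, $k=1$ and $\fu=0$. Then $\fa_0=0$, and the second
structure is the Heisenberg bracket
$\{\langle q,\xi\rangle_\la\langle q,\eta\rangle\}=\la\langle\xi,\eta\rangle$,
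$\xi,\eta\in\g_0$. The operation $P$ of \cite{EF} is an extension of it, written
with kernels: $P(F\otimes H)=-\{F_{\pa_y}H\}(y)\,\delta(x-y)$. So (i) gives
\cite[Thm.~3.1]{EF}. Up to signs, the three terms of that formula are the second
term of (\ref{Pf}) and the contributions of the two terms of (\ref{rho}).
\end{remark}

In the same way, the brackets (\ref{Pf}) with $f$ a power of $z$ are those of
\cite[\S3.4]{EF}. For $\mathfrak{sl}_N$, the two Drinfeld--Sokolov structures
are the first two AGD structures \cite{DS}. Part (ii) therefore gives the
following.

\begin{corollary}
Let $\bar\g=\mathfrak{sl}_N$, let $p$ be principal, and let
$\fq=\bar\g[z^{-1}]$. For $m\ge-1$, the bracket $\{\,,\}_{z^{-m}}$ restricts on
$\CC[U\backslash N_+/A_+]$ to the AGD structure of number $m+2$, and it is the
only extension of this structure to $\CC[B_-\times N_+]$.
\end{corollary}

\subsection{Determination of the nonlocal terms.}
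Let $w$ be the column $(w_1,\dots,w_\nu)^t$. The nonlocal part of a matrix of
pseudodifferential operators is the sum of its terms of negative order.
Following \cite{MN}, we call the matrix \emph{weakly nonlocal} if this part is a
finite sum $\sum S_\gamma\,\pa^{-1}\,T_\gamma^t$, where $S_\gamma$, $T_\gamma$
are columns of local functions. As local functions we allow germs, at a given
point, of meromorphic functions of finitely many $\pa^jw_i$.

Lift this point to $N_+$. Let $\cK$ be the field of germs, at the lifted point,
of meromorphic functions of finitely many coordinates. The action $r$ extends to
$\cK$, and the local functions are killed by $r(\fa_+)$.

\begin{lemma}\label{faithful}
{\rm(i)} The kernel of $\pa$ on $\cK$ is $\CC$.

{\rm(ii)} The map $a\mapsto r(a)w$ is injective on $\fa_{\le0}$.
\end{lemma}

\begin{proof}
The subalgebra of $\bar\g$ generated by $[\bar p,\bar\g]$ is normalized by the
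centralizer of $\bar p$. So it is a nonzero ideal, and is equal to $\bar\g$.
Hence $\fm$ generates $\g$.

(i) If $\pa F=0$, then $\nabla dF=0$. Since $\nabla$ is invertible on
$\fm\hot\cK$, we get $\pi_\fm dF=0$, that is, $r(\fm)F=0$. So $r(\g)F=0$, and
$F$ is constant.

(ii) Let $a\in\fa_{\le0}$ and $r(a)w=0$. The vector field $r(a)$ on $N_+$
vanishes at $1$. Evaluating (\ref{dtau}) at $1$, we get $[a,\mathsf m_i]=0$ for
all $i$. By Lemma~\ref{free}, $[a,\fm]=0$. So $a$ is central in $\g$, and $a=0$.
\end{proof}

\begin{theorem}\label{tail}
Let $m\ge0$. Let $(a_\alpha)$, $(a^\alpha)$ be bases of $\fa_{[-mh,0]}$ such
that $\langle a_\alpha,z^ma^\gamma\rangle=\delta_{\alpha\gamma}$.

{\rm(i)} The nonlocal part of $J_{z^{-m}}$ is
\begin{equation}\label{tailformula}
\sum_\alpha\big(r(a^\alpha)w\big)\,\pa^{-1}\,\big(r(a_\alpha)w\big)^t .
\end{equation}
It cannot be written, even over $\cK$, with fewer than $\dim\fa_{[-mh,0]}$
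terms of this form.

{\rm(ii)} The operator $J_1$ is weakly nonlocal. For each $m\ge1$, the operator
$J_{z^{-m}}$ is weakly nonlocal if and only if $p$ is regular. In that case the
columns in (\ref{tailformula}) are differential polynomials.
\end{theorem}

\begin{proof}
(i) The second term of (\ref{Pf}) vanishes, and the second term of (\ref{rho})
only contributes differential operators. So the nonlocal part of
$\{F_\la H\}_{z^{-m}}$ is
\[
\langle\pi_\fa dH,\,z^{-m}(\la+\pa)^{-1}\pi_\fa dF\rangle .
\]
For $F\in\cW$, $\pi_\fa dF$ takes values in $\fa_{\ge0}$, because
$r(\fa_+)F=0$. Only the degrees between $0$ and $mh$ contribute to the pairing,
and this gives (\ref{tailformula}).

Next, the map $\cK\otimes_\CC\cK\to\cK((\pa^{-1}))$,
$S\otimes T\mapsto S\pa^{-1}T$, is injective. Indeed, suppose that
$\sum S_\gamma\pa^{-1}T_\gamma=0$, with the $T_\gamma$ linearly independent over
$\CC$. Then $\sum S_\gamma\,\pa^j(T_\gamma)=0$ for all $j\ge0$. The Wronskian of
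the $T_\gamma$ is nonzero by Lemma~\ref{faithful}(i), so the $S_\gamma$ vanish.

The operator (\ref{tailformula}) thus determines the tensor
$\sum r(a^\alpha)w\otimes r(a_\alpha)w\in\cK^\nu\otimes_\CC\cK^\nu$. By
Lemma~\ref{faithful}(ii), in any expression $\sum S_\gamma\otimes T_\gamma$ of
this tensor, the span of the $S_\gamma$ contains the space $r(\fa_{[-mh,0]})w$,
whose dimension is $\dim\fa_{[-mh,0]}$.

(ii) The derivation $r(a)$ commutes with $\ell(\fq)$, so it preserves $\cW$ when
$[\fa_+,a]\subset\fa_+$. This holds for $a\in\fa_0$, and for all $a\in\fa$ if
$p$ is regular. In these cases the columns in (\ref{tailformula}) lie in
$\cW^\nu$.

Now let $m\ge1$, and assume that $p$ is not regular. The derived algebra of the
centralizer of $\bar p$ is a nonzero semisimple Lie algebra, graded by $\ZZ/h$.
Its component of degree $0$ is nonzero, since an automorphism of finite order of
a nonzero semisimple Lie algebra has a nonzero fixed vector \cite{BM}. So there
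is an element $a_0\in\fa_0$ which is not central in $\fa$. By periodicity, there
is $\xi\in\fa_i$, with $0<i\le h$, such that $[\xi,a_0]\ne0$. Set
$a=z^{-1}a_0\in\fa_{-h}$.

Suppose that $J_{z^{-m}}$ is weakly nonlocal. By the proof of (i), $r(a)w$ is a
column of local functions. Hence
\[
r([\xi,a])w=r(\xi)r(a)w-r(a)r(\xi)w=0 .
\]
But $[\xi,a]$ is a nonzero element of $\fa_{i-h}\subset\fa_{\le0}$. This
contradicts Lemma~\ref{faithful}(ii).
\end{proof}

\begin{remark}
For principal $p$, the $r(a)$ are the flows of the hierarchy, and
(\ref{tailformula}) has $m\cdot\operatorname{rank}\bar\g$ terms. For
$\mathfrak{sl}_2$ with the trace form, we have $J^{\rm I}=-2\pa$ and
$J^{\rm II}=-\frac12\pa^3+2u\pa+u'$. Since $\fa_{[-2,0]}=\CC p$ and
$\langle p,zp\rangle=2$, formula (\ref{tailformula}) gives the nonlocal part
$\frac12u'\pa^{-1}u'$ for $J^{\rm II}(J^{\rm I})^{-1}J^{\rm II}$. For KdV and
NLS, (\ref{tailformula}) reduces to the results of \cite{EOR} and \cite{MN}.
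\end{remark}

\begin{remark}
Take $\bar\g=\mathfrak{sl}_3$, $h=k=1$ and
$\bar p=\operatorname{diag}(2,-1,-1)$. This is the two-component NLS hierarchy.
With the components of $q$ as generators, $J^{\rm I}$ is a constant invertible
matrix. So $J^{\rm II}$ and the recursion operator
$\cR=J^{\rm II}(J^{\rm I})^{-1}$ are weakly nonlocal. By Thm.~\ref{tail}, none
of the operators $\cR^mJ^{\rm II}$, $m\ge1$, is weakly nonlocal. The
Maltsev--Novikov conjecture, as formulated in the introduction of \cite{Se},
therefore fails for this system.
\end{remark}

\begin{remark}
For $m\ge1$, the nonlocal part of the negative structure $J_{z^m}$ comes only
from the second term of (\ref{Pf}). It is a finite sum of terms
$(\ell(\eta)w)\pa^{-1}(\ell(\eta')w)^t$, whose coefficients involve the nonlocal
fields of $\CC[B_-]$.
\end{remark}

\section{The proofs of Lemma \ref{constraints} and Lemma \ref{DSbr}.}

Throughout this section we apply $\kappa$ to the coefficients of $X_F$, $\cL$,
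$n_Q$ and $\chi$ without changing the notation, except where $\kappa$ is
written. In particular $\cL=\pa+\ad(p+q)$, and $\cL$ preserves the operators
with values in $\g_{<0}$, and those with values in $\fq^\perp$.

\subsection{The gradient of a gauge invariant.}
For $F\in\cV^U$, write
\[
\cL X_F=E_F+Z_F,\qquad E_F=(\cL X_F)_{<0},\qquad Z_F=(\cL X_F)_{\ge0}.
\]
By gauge invariance, $E_F$ takes values in $\fq^\perp=\g^{<0}$. We also have
$\g_{\ge0}\subset\g^{\ge0}$. So the same decomposition is obtained from the
second grading. As $X_F$ and $X_H$ take values in $\g^{\ge0}$, it follows that
$(E_H|X_F)=-(X_H|\cL X_F^{>0})$ and $(X_H|Z_F)=(X_H^0|\cL X_F)$. Adding these,
we obtain
\begin{equation}\label{second}
\kappa\{F_\pa H\}^{\rm II}=(E_H|X_F)+(X_H|Z_F).
\end{equation}

We claim that
\begin{equation}\label{gradient}
D\kappa F=E_F+\cL Y_F,\qquad\text{with } Y_F\in\fq^\perp\otimes R[\pa].
\end{equation}
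If $\xi_\alpha\in\g_{<0}$, then $\kappa Q_\alpha=0$. Otherwise
$\kappa Q_\alpha=\langle K,\xi_\alpha\rangle$, and so
\[
D\kappa Q_\alpha=[K,\xi_\alpha]_{<0}=[p+q,\xi_\alpha]_{<0}.
\]
For $\theta\in\g_{<0}\otimes R$ and $S\in R[\pa]$, we have
$(L\theta)S=\cL(\theta S)-\theta\,\pa S$. By (\ref{DL}) and the chain rule,
$D\kappa F$ is therefore congruent, modulo $\cL(\g_{<0}\otimes R[\pa])$, to
\[
\big(\cL(X_F)_{\ge0}\big)_{<0}=E_F-\cL(X_F)_{<0}.
\]
So (\ref{gradient}) holds with some $Y_F\in\g_{<0}\otimes R[\pa]$. Reduce it
modulo $\fq^\perp$. The left side has order $0$, while $\cL$ raises the order by
exactly one. So $Y_F$ and $D\kappa F$ both take values in $\fq^\perp$. This
proves the claim.

\subsection{Proof of Lemma \ref{constraints}.}
The image of $\kappa$ is killed by $r(\fa_+)$, since $K$ is. We have just seen
that $D\kappa F$ takes values in $\fq^\perp$ for $F\in\cV^U$. So
$\kappa(\cV^U)\subset\cW$.

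By (\ref{dressing}) and the uniqueness in (D), $\kappa(n_Q)=n\gamma$ with
$\gamma\in A_+(R)$. Hence $\kappa\chi=\gamma^{-1}\pa\gamma$ takes values in
$\fa_+$, and $\kappa\chi_a=0$ for $a\in\fa_{[0,k)}$. For $\Phi\in\cW$, the
element $\Phi(n_Q)\in\cV$ only depends on $Q^{\rm can}$, because $\Phi$ is
$U$-invariant. So it lies in $\cV^U$. Its image under $\kappa$ is
$\Phi(n\gamma)=\Phi$. This proves surjectivity.

Give the components of $Q$ in $\g_j$ the weight $j+k$, and give $\pa$ the weight
$k$. For homogeneous $a$, $\chi_a$ is homogeneous, with linear part
$\langle Q^{\rm can},a\rangle$. These linear forms are independent when $a$ runs
over a basis, since $[p,\fu]\subset\fm$. So the corresponding $\chi_a$ are part
of a system of free generators of $\cV^U$. The quotient by the differential
ideal that they generate is free on
\[
\dim\mathfrak v-\dim\fa_{[0,k)}=\dim\g_{(-k,0]}-\dim\fa_{(-k,0]}=\nu
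\]
generators. It maps onto $\cW$, which is also free on $\nu$ generators. This map
is injective, since a nonzero kernel would lower the differential transcendence
degree.

Let us compute the brackets of $\chi_a$, for $a\in\fa_{[0,k)}$. Varying the
identity in (D) gives
\[
\delta\chi=\Ad(n_Q^{-1})\delta Q+[\pa+p+\chi,\,n_Q^{-1}\delta n_Q].
\]
Where $\chi$ takes values in $\fa_+$, the last term is orthogonal to $a$. So
$X_{\chi_a}=(\Ad(n_Q)a)_{<k}$ after applying $\kappa$. Now
\[
\cL\circ\Ad(n_Q)a=\Ad(n_Q)(a\pa+[\chi,a]),
\]
and $\cL$ maps $\g_{\ge k}$ into $\g_{\ge0}$, with component of degree $0$ in
$\fm$. Denote by $a_0$ the component of degree $0$ of $a$. We get $E_{\chi_a}=0$
and $\pi_\fa(Z_{\chi_a})_0=a_0\pa$. By (\ref{second}),
\begin{equation}\label{chi}
\begin{split}
\kappa\{\chi_a{}_{\,\pa}H\}^{\rm II}
&=(E_H|X_{\chi_a})+(X_H|\cL X_{\chi_a})\\
&=-(Z_H|X_{\chi_a})=-(Z_H|a_0).
\end{split}
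\end{equation}
This vanishes if $a_0=0$. For $a,a'\in\fa_0$ and $H=\chi_{a'}$, it is equal to
$-(a'\pa\,|\,a)=\langle a,a'\rangle\pa$. \qed

\subsection{Proof of Lemma \ref{DSbr}.}
The operator $\cG=\Ad(n)\rho(\pa)\Ad(n)^{-1}$ is a two-sided inverse of $\cL$ on
$\g\hot\cE$. Let $f$ be such that $f\fq^\perp\subset\fq$. The second term of
(\ref{Pf}) vanishes on $\cW$, so
\[
\{\kappa F_\pa\,\kappa H\}_f=(D\kappa H\,|\,f\cG\,D\kappa F).
\]
Substitute (\ref{gradient}). The terms containing $Y_F$ or $Y_H$ are pairings of
$\fq^\perp$ with $f\fq^\perp$, and they vanish. There remains
$(E_H|f\cG E_F)$. Using $\cG E_F=X_F-\cG Z_F$, and then $E_H=\cL X_H-Z_H$, we
obtain
\begin{equation}\label{three}
\{\kappa F_\pa\,\kappa H\}_f=(E_H|fX_F)+(X_H|fZ_F)+(Z_H|f\cG Z_F).
\end{equation}

Let $f=1$. The first two terms of (\ref{three}) add up to (\ref{second}). In the
third, $\Ad(n)^{-1}Z_F$ takes values in $\g_{\ge0}$ and has the same component
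of degree $0$ as $Z_F$. The same holds for $H$. Moreover $\rho(\pa)$ maps
$\fm_{\ge0}$ into $\fm_{\ge k}$. So the third term is
\[
\sum_a(Z_H|a)\,\pa^{-1}\,(a|Z_F),
\]
where $a$ runs over an orthonormal basis of $\fa_0$. By (\ref{chi}) and
skew-symmetry, this is the image under $\kappa$ of the Dirac correction.

Let $f=z$. The operators $zZ_F$, $zZ_H$ and $z\cG Z_F$ take values in
$\g_{\ge h}$. The operators $X_F$ and $X_H$ take values in $\g_{>-h}$, because
$\fq\subset\g_{<h}$. So the last two terms of (\ref{three}) vanish, and so does
$(Z_H|zX_F)$. Therefore
\[
\{\kappa F_\pa\,\kappa H\}_z=(\cL X_H|zX_F)=\kappa\{F_\pa H\}^{\rm I}.
\]
This completes the proof. \qed

\end{document}
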